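\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\TT}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\knn}{\kappa^{\mathrm{nn}}}
\newcommand{\ks}{\kappa_\star}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{The Sharp Constant for Polynomial Approximation\\ of the Cross-Polytope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Exactly how well can the $2t$-th root of a form of degree $2t$ approximate the $\ell_1$-norm on $\R^d$?
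Li showed that the best distortion has order $\sqrt{d/t}$ for $t\le d$ and asked for the sharp constant.
We determine it. As $t\to\infty$ and $d/t\to\infty$, the optimum over sums of squares and the optimum over all
nonnegative forms are both
\[
  (\ks+o(1))\sqrt{\frac dt},\qquad \ks=(1-r^2)\sqrt{\frac{er}{1+3r^2}}=0.6275\ldots,
\]
where $r\in(0,1)$ solves $(1+3r^2)\log(1/r)=2(1-r^2)$. The lower bound $\ks\sqrt{d/t}$ holds for all $d$ and $t$
with no error term, and it is asymptotically attained in this regime only.

For the lower bound we interpolate at support sizes distributed according to an explicit constrained equilibrium
measure. For the upper bound we build a sum of squares from elementary symmetric polynomials. A contour integral
reduces its maximum on the $\ell_1$-sphere to an inequality for a single coordinate.
\end{abstract}

\section{Introduction}

The best ellipsoid approximates the cross-polytope $B_1^d$ within a factor $\sqrt d$. Forms of higher degree do
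better, and we ask for the exact rate at which degree is converted into accuracy. For a form $p$ of degree $2t$
on $\R^d$ that is positive off the origin, the \emph{distortion} is
\[
  \left(\frac{\max_{\|x\|_1=1}p(x)}{\min_{\|x\|_1=1}p(x)}\right)^{1/(2t)} .
\]
Following Li~\cite{Li}, let $\kappa_t(B_1^d)$ be its infimum over sums of squares (SoS), and let
$\knn_t(B_1^d)\le\kappa_t(B_1^d)$ be its infimum over all such forms.

\paragraph{The known order and the missing constant.}
Barvinok's construction gives SoS distortion $O(\sqrt{d/t})$ for every symmetric convex body when
$t\le d$~\cite{Barvinok,BV}. The main theorem of~\cite{Li} shows that the cross-polytope attains this order:
\begin{equation}\label{eq:li}
  \frac1{\sqrt{2e}}\sqrt{\frac dt}\le\knn_t(B_1^d)\le\kappa_t(B_1^d)\le\sqrt{2e}\sqrt{\frac dt}
  \qquad(1\le t\le d).
\end{equation}
For $t\to\infty$ with $t=o(\sqrt d)$, Li lowers the upper constant to $\sqrt{e/2}$ using the sign design
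$\E_\varepsilon(\varepsilon^\top x)^{2t}$. This leaves the interval from $0.428\ldots$ to $1.165\ldots$, and
\cite[Sec.~6]{Li} poses the problem of deciding which end has to move.

\paragraph{The sharp law.}
Both ends move, and they meet.

\begin{theorem}[Informal version of Theorem~\ref{thm:main}]
With $\ks=0.6275\ldots$ as in the abstract,
\[
  \ks\sqrt{\frac dt}\le\knn_t(B_1^d)\le\kappa_t(B_1^d)\le\frac32\sqrt{\frac dt}\qquad(1\le t\le d).
\]
Each distortion is $(\ks+o(1))\sqrt{d/t}$ if and only if $t\to\infty$ and $d/t\to\infty$.
\end{theorem}

So $\ks$ is the best possible constant on the left of \eqref{eq:li}. In the regime where it is attained,
nonnegative forms have no first-order advantage over sums of squares.

\paragraph{How the obstruction is sharpened.}
We keep Li's test vectors, whose nonzero coordinates are equal. On them, a form becomes after averaging a
polynomial of degree at most $t$ in the support size. Li interpolates this polynomial at the first $t$ sizes. We
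take every size up to about $0.796\,t$ and then a thinning set of sizes up to about $1.556\,t$. Applying the
resulting asymptotic estimate to a product of many copies of one form removes the error term.

\paragraph{How the matching form is built.}
The first observation is that $t!\,e_t(x_1^2,\ldots,x_d^2)$ is close to $\|x\|_2^{2t}$ on spread-out vectors and
vanishes on very sparse ones. Its maximum on the sphere is controlled by the inequality $1+1.544X^2\le e^X$ for
$X\ge0$, which already leads to the constant $0.664$. To reach $\ks$ we use monomials in only about $0.796\,t$
variables. The remaining degree goes into a multiplier that oscillates where the interpolation nodes thin out.
The multiplier compares the variables of the monomial with the other variables, so it detects the support size
and is still homogeneous. The main work is to show that vectors with unequal coordinates do not produce larger
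values.

\paragraph{Related work and scope.}
The framework is due to Barvinok~\cite{Barvinok}, and the fixed-degree lower bounds appear
in~\cite{Barvinok,BV}. From~\cite{Li} we take the reduction to support sizes, the use of Lagrange interpolation,
and the sign design. That extremal problems on a grid are governed by equilibrium measures of bounded density is
due to Rakhmanov~\cite{Rakhmanov} and, with external fields, to Dragnev and Saff~\cite{DS}; see also
Kuijlaars~\cite{Kuijlaars}. Their theory motivates our nodes, although we verify the required inequality
directly. Lemma~\ref{lem:measure} is a Stieltjes representation of the kind studied in~\cite{KJC}. The fact that
symmetrizing over boundedly many labels costs only a polynomial factor also underlies~\cite{DGR}, and the ratio
recursion in Section~\ref{sec:floor} is in the style of Heilmann and Lieb~\cite{HL}. For fixed $d$ and
$t\to\infty$, Colbrook~\cite{Colbrook} recently proved that forms approximate the constant $1$ on the boundary of
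every symmetric convex body; that regime is disjoint from the one in which our constant is attained.

\paragraph{Organization.}
Section~\ref{sec:prelim} fixes the constants, and Section~\ref{sec:results} states the results.
Section~\ref{sec:lower} proves the lower bound, and Section~\ref{sec:upper} analyzes the construction.
Section~\ref{sec:discussion} describes what remains open. The appendix assembles the main theorem and proves the
one-coordinate inequality.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Basic notation.}
We write $e_n$ for the $n$-th elementary symmetric polynomial, $[z^n]$ for the coefficient of $z^n$, and $\TT$
for the unit circle. For $S\subseteq[d]=\{1,\ldots,d\}$, put $x^S=\prod_{i\in S}x_i$.

\paragraph{The sign design.}
Let $f(x)=\E(\varepsilon^\top x)^{2t}$, where $\varepsilon$ is uniform on $\{\pm1\}^d$. This form is SoS.

\begin{fact}[{\cite[Sec.~5.1]{Li}}]\label{fact:sign}
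On the $\ell_1$-sphere, $f$ has maximum $1$ and minimum $d^{-2t}\E(\varepsilon_1+\cdots+\varepsilon_d)^{2t}$.
\end{fact}

\paragraph{Constants.}
The function $\log r+2(1-r^2)/(1+3r^2)$ has derivative $(1-r^2)(1-9r^2)/(r(1+3r^2)^2)$, tends to $-\infty$ at
$0$, and vanishes at $1$. Hence it has a unique zero $r\approx0.165836$ in $(0,1)$. Put
\begin{align*}
  c&=\frac2{1+3r^2}\approx1.847567,& b&=cr\approx0.306393,&
  \gamma'&=\frac{1+3r^2}{(1-r)^2}\approx1.5557,\\
  \gamma&=\frac{1+3r^2}{(1+r)^2}\approx0.796443,& \eta&=\frac{r(1-r)}{(1+r)^2}\approx0.101778,&
  m_0&=\frac\eta\gamma\approx0.127791.
\end{align*}
Then $\gamma+2\eta=1$, $\log(1/r)=c(1-r^2)$, and $\ks^2=eb(1-r^2)^2/2$.

\paragraph{Two maps of the disc.}
Define
\[
  u(\zeta)=c(1-r\zeta)\Big(1-\frac r\zeta\Big)=c(1+r^2)-b\Big(\zeta+\frac1\zeta\Big),\qquad
  \sigma(\zeta)=\frac{1+\zeta}{1+r}\,e^{-b(\zeta-r)}-1 .
\]
Direct calculation gives
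\begin{equation}\label{eq:algebra}
  \frac2u-\gamma=\frac{\gamma r(1+\zeta)^2}{(\zeta-r)(1-r\zeta)},\qquad
  \frac{\eta}{\sigma'(r)}=\frac2{u'(r)}=\frac{2r}{c(1-r^2)} .
\end{equation}
On $\TT$, the function $u$ is real with range $[2/\gamma',2/\gamma]\subset[1.285,2.512]$. There we write
\[
  \alpha=\frac{\gamma u}2,\qquad \Lambda=\frac{\alpha e^u}{u^2},\qquad s=\frac\sigma{u^2}.
\]
Using the equation for $r$, we have on $\TT$
\begin{equation}\label{eq:circle}
  |1-r\zeta|^2=|\zeta-r|^2=\frac uc,\qquad |e^{-b(\zeta-r)}|^2=re^u,\qquad |1+\sigma|^2=(1-\alpha)e^u .
\end{equation}

\paragraph{The Lambert function.}
We use these standard properties of the principal solution $W_0(z)$ of $We^W=z$~\cite{Lambert}. It maps
$\CC\setminus(-\infty,-1/e]$ conformally onto a domain containing the open unit disc and the ray $(-1,\infty)$.
It preserves the upper and lower half-planes and tends to infinity with $z$. It extends continuously to each side
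of the cut, where its values are nonreal except for $W_0(-1/e)=-1$.

\section{Main results}\label{sec:results}

\subsection{The sharp constant}

\begin{theorem}[Sharp degree law]\label{thm:main}
\leavevmode
\begin{enumerate}
\item[(i)] For all $d,t\ge1$, we have $\knn_t(B_1^d)\ge\ks\sqrt{d/t}$. If $d\ge2t$, then
\begin{equation}\label{eq:strict}
  \knn_t(B_1^d)\ge e^{t/(4d)}\,(1-25^{-t})^{-1/(2t)}\,\ks\sqrt{d/t}.
\end{equation}
\item[(ii)] For every $\epsilon>0$ there is an $M$ such that $\kappa_t(B_1^d)\le(\ks+\epsilon)\sqrt{d/t}$ whenever
$t\ge M$ and $d\ge Mt$.
\item[(iii)] For $1\le t\le d$, we have $\kappa_t(B_1^d)\le\frac32\sqrt{d/t}$.
\end{enumerate}
Consequently, along any sequence of pairs $(d,t)$, either distortion divided by $\sqrt{d/t}$ tends to $\ks$ if
and only if $t\to\infty$ and $d/t\to\infty$.
\end{theorem}

In particular, if $C\to\infty$ and $C=o(\sqrt d)$, then in either cone the least $t$ that achieves distortion $C$
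is $(\ks^2+o(1))\,d/C^2$, where $\ks^2=0.3938\ldots$

\subsection{The lower bound, in terms of nodes}

\begin{lemma}[Interpolation nodes]\label{lem:nodes}
There are integers $0\le k_0<\cdots<k_T\le\gamma'T$ such that, as $T\to\infty$,
\[
  \sum_{i=0}^T\frac{k_i^{2T}}{\prod_{l\ne i}|k_i-k_l|}\le e^{o(T)}\Big(\frac T{\ks^2}\Big)^T .
\]
\end{lemma}

Distinct integers have density at most one. The proof finds a density, subject to this constraint, whose
logarithmic potential compensates for the weight $k^{2T}$.

\subsection{The matching form}

The construction is governed by a positive measure.

\begin{lemma}[The measure]\label{lem:measure}
The map $\sigma$ is injective on the closed unit disc. There are $\theta_*<3$ and a nonatomic positive measure
$\nu$ of mass $1+m_0$ on $(0,\theta_*]$ with the following properties. For $|\zeta|\le1$ and for real $\zeta<0$,
the point $\sigma=\sigma(\zeta)$ lies outside $[1/\theta_*,\infty)$, and
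\begin{equation}\label{eq:stieltjes}
  \gamma\int\frac{\theta\,d\nu(\theta)}{1-\theta\sigma}=\frac{2/u-\gamma}{1+\sigma}-\frac\eta\sigma .
\end{equation}
For $|\zeta|\le1$, with all logarithms vanishing at $\zeta=r$,
\begin{equation}\label{eq:log}
  \gamma\int\log(1-\theta\sigma)\,d\nu
  =-\gamma b(\zeta-r)-(\gamma+3\eta)\log\frac{1-r\zeta}{1-r^2}+\eta\log\frac{\sigma}{\sigma'(r)(\zeta-r)} .
\end{equation}
\end{lemma}

The mass of $\nu$ exceeds one, so we split it into two probability measures. Choose $\theta_0$ with
$\nu((0,\theta_0])=m_0$. Let $\nu_1$ be the restriction of $\nu$ to $(\theta_0,\theta_*]$. Let $\nu_0$ be its
restriction to $(0,\theta_0]$, together with an atom of mass $1-m_0$ at $0$. For $\zeta\in\TT$ and $Y\ge0$, put
\[
  I_k(Y)=\int\left|\frac{1-\theta sY}{1-\theta\sigma}\right|d\nu_k(\theta)\quad(k=0,1),\qquad I=I_0I_1 .
\]

\begin{lemma}[One-coordinate inequality]\label{lem:scalar}
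For all $\zeta\in\TT$ and $Y\ge0$,
\[
  |1+sY|^2+\Lambda Y\,I(Y)^2\le e^{\sqrt Y}.
\]
\end{lemma}

Equality holds at $Y=0$ and $Y=u^2$. These are the two coordinate levels of a test vector from the lower bound.

To define the form, fix an odd integer $L$ and polynomials
\[
  g_l(z)=(1-\vartheta_lz)(1-\vartheta_l'z),\qquad \vartheta_l,\vartheta'_l\in[0,\theta_*],\quad l\in[L].
\]
For large $t$, write $t=j+2n$ with $j$ a multiple of $L$ and $|j-\gamma t|\le L$. For $S\subseteq[d]$ of size
$j$, call a labeling $\ell:S\to[L]$ \emph{balanced} if it uses each label $j/L$ times. With $\E_\ell$ denoting
the average over balanced labelings, set
\begin{gather*}
  V_S(z)=\E_\ell\prod_{i\in S}g_{\ell(i)}(zx_i^2),\qquad
  R_S(x)=[z^n]\;V_S(z)\prod_{i\notin S}(1+zx_i^2),\\
  F(x)=j!\,n!^2\sum_{|S|=j}\big(x^SR_S(x)\big)^2 .
\end{gather*}
Each $R_S$ is a real form of degree $2n$, so $F$ is an SoS form of degree $2t$.

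\begin{proposition}[Ceiling]\label{prop:ceiling}
For every $\delta>0$, one can choose $L$ and $g_1,\ldots,g_L$ so that, for all $t\ge t_0(\delta)$, all $d\ge t$,
and all $x\in\R^d$,
\[
  F(x)\le\big((1+\delta)\ks^2/t\big)^t\,\|x\|_1^{2t}.
\]
\end{proposition}

\begin{proposition}[Floor]\label{prop:floor}
Let $0<\delta\le1/8$, let $J\subseteq[d]$, and suppose $A=\sum_{i\in J}x_i^2>0$. If $x_i^2\le\delta A/(10t)$ for
all $i\in J$, then $F(x)\ge((1-5\delta)A)^t$.
\end{proposition}

The floor applies to vectors that carry most of their mass on small coordinates. On all other vectors the sign
design is already large enough, so a weighted sum of $F$ and $f$ proves Theorem~\ref{thm:main}(ii).

\section{The obstruction: equilibrium nodes and products}\label{sec:lower}

\subsection{Choosing the nodes}

\begin{proof}[Proof of Lemma~\ref{lem:nodes}]
\emph{The density.}
The map $z=2/u(\zeta)$ sends the unit disc conformally onto the complement of $[\gamma,\gamma']$ in the Riemann
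sphere. It sends $r$ to $\infty$, the segment $(-1,0]$ onto $[0,\gamma)$, and the upper half-disc onto the lower
half-plane. Hence
\[
  G(z)=\log(\zeta/r)-2b(\zeta-r)
\]
is holomorphic off $[0,\gamma']$, and it is bounded apart from a logarithmic singularity at $0$. Since
$1/r-2b=u'(r)/2$, we have $zG(z)\to1$ at infinity. The boundary value of $\im G$ from below is $\pi$ on
$(0,\gamma)$. At $z=2/u(e^{i\phi})$ with $0\le\phi\le\pi$, it is $\phi-2b\sin\phi$, which lies in $[0,\pi]$
because $2b<1$. Cauchy's formula therefore gives
\[
  G(z)=\int_0^{\gamma'}\frac{\varrho(x)\,dx}{z-x}
\]
for a probability density with $0\le\varrho\le1$.

\emph{Its potential.}
The function $U(z)=\int\log|z-x|\,\varrho(x)\,dx$ is continuous. Put $w=(1-r\zeta)^3(\zeta-r)$. Then
\[
  z\,dG=\frac{1+3r^2-4r\zeta}{(1-r\zeta)(\zeta-r)}\,d\zeta=d\log w,
\]
so $zG-\log w$ is a local primitive of $G$. At infinity, $zw\to2r(1-r^2)^2/c$. Thus
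\[
  U(z)=\re(zG)-\log|w|-1+\log\frac{2r(1-r^2)^2}c .
\]
On $[\gamma,\gamma']$, \eqref{eq:circle} gives $\re G=u=2/z$ and $|w|=4/(cz)^2$. Hence
$U(z)=\log(\ks^2z^2)$ there. On $(0,\gamma)$ we have $-1<\zeta<0$, and
\[
  \frac d{dz}\big(2\log z-U(z)\big)=u-\re G=-\log|\zeta|+b(\zeta-1/\zeta)>0 .
\]
It follows that
\begin{equation}\label{eq:potential}
  2\log z-U(z)\le-\log\ks^2\qquad(0<z\le\gamma').
\end{equation}

\emph{Rounding.}
Define $z_i\in[0,\gamma']$ by $\int_0^{z_i}\varrho=i/T$, and put $k_i=\lfloor Tz_i\rfloor$. These integers are
distinct because $\varrho\le1$. The empirical measure of the points $k_i/T$ converges weakly to $\varrho\,dx$. We
claim that, uniformly in $i$,
\[
  \frac1T\sum_{l\ne i}\log\frac{|k_i-k_l|}T\ge U(k_i/T)-o(1).
\]
Indeed, replacing $\log|x|$ by $\log\max\{|x|,\delta\}$ raises the left side by at most
$\frac2T\sum_{1\le h\le\delta T}\log(\delta T/h)\le2\delta$. For fixed $\delta$, the truncated potentials
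converge uniformly on $[0,\gamma']$ to a function that is at least $U$. This proves the claim. By
\eqref{eq:potential}, each of the $T+1$ terms in the lemma is then at most $e^{o(T)}(T/\ks^2)^T$.
\end{proof}

\subsection{Removing the error term}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
If $d<2t$, then $\ks\sqrt{d/t}<0.89$, while every distortion is at least $1$. So let $d\ge2t$. Take a positive
form of degree $2t$ with maximum $1$ on the $\ell_1$-sphere, and let $p$ be its average over sign changes. The
minimum of the original form on the sphere is at most $p(\mathbf1/d)$, so it suffices to bound this value.

For $m\ge1$, put $T=mt$ and $N=md$. Split $x\in\R^N$ into $m$ blocks $x^{(1)},\ldots,x^{(m)}\in\R^d$ and set
\[
  P(x)=m^{2T}\prod_{i=1}^mp(x^{(i)}).
\]
The AM--GM inequality gives $0\le P(x)\le\|x\|_1^{2T}$. Let $Q(k)$ be the average of $P$ over the $0/1$ vectors
with $k$ ones. A monomial in $l$ variables has average $\binom kl/\binom Nl$, and $l\le T$ because $P$ is even in
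each variable. So $Q$ is a polynomial of degree at most $T$. Also $Q(N)=N^{2T}p(\mathbf1/d)^m$.

The form $P$ vanishes when some block is zero. A uniform vector with $k$ ones is a vector of independent
Bernoulli$(k/N)$ variables, conditioned on an event of probability at least $1/(N+1)$. For $k\le1.6\,T$, each
block is zero before conditioning with probability at least $(1-1.6\,t/d)^d\ge0.2^{2t}$. Hence
\[
  0\le Q(k)\le(N+1)(1-25^{-t})^m\,k^{2T}\qquad(0\le k\le1.6\,T).
\]
Now evaluate $Q(N)$ by Lagrange interpolation at the nodes of Lemma~\ref{lem:nodes}. They are distinct integers in
$[0,N]$, so
\[
  \prod_{l\ne i}(N-k_l)\le N(N-1)\cdots(N-T+1)\le N^Te^{-T(T-1)/(2N)} .
\]
Therefore
\[
  p(\mathbf1/d)^m\le(N+1)(1-25^{-t})^m\,e^{-T(T-1)/(2N)+o(T)}\Big(\frac T{\ks^2N}\Big)^T .
\]
Take $m$-th roots and let $m\to\infty$. This gives
$p(\mathbf1/d)\le(1-25^{-t})e^{-t^2/(2d)}(t/(\ks^2d))^t$, which proves \eqref{eq:strict}.
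\end{proof}

\section{The construction and its two estimates}\label{sec:upper}

\subsection{Finding the measure}

\begin{proof}[Proof of Lemma~\ref{lem:measure}]
Put $\omega=b(1+r)$ and $z_*=e^{\omega-1}/\omega-1=0.472\ldots$, and let $\theta_*=1/z_*$. The function
\[
  \zeta(z)=-1-b^{-1}W_0\big(-\omega e^{-\omega}(1+z)\big)
\]
is conformal on $\CC\setminus[z_*,\infty)$ and satisfies $\sigma(\zeta(z))=z$. Its range contains the negative
axis and the disc $|1+\zeta|<1/b$, hence the closed unit disc. This proves injectivity. The closure of the range
omits $1/r$, since its real points are at most $1/b-1$.

Let $\mathcal G(z)$ be the right side of \eqref{eq:stieltjes} at $\zeta=\zeta(z)$. By \eqref{eq:algebra}, the
singularities at $z=-1$ and $z=0$ are removable. So $\mathcal G$ is holomorphic off the cut and continuous up to
each side of it. As $z\to\infty$ we have $u\to\infty$, so $z\mathcal G(z)\to-(\gamma+\eta)$. On the upper side of
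$(z_*,\infty)$ we have $\im\zeta>0$ and $|\zeta|>1$. There $\im u<0$, and so $\im\mathcal G>0$. Cauchy's formula
gives
\[
  \mathcal G(z)=\frac1\pi\int_{z_*}^\infty\frac{\im\mathcal G(x+i0)}{x-z}\,dx .
\]
Let $\gamma\nu$ be the image of $\pi^{-1}\im\mathcal G(x+i0)\,dx$ under $\theta=1/x$. This proves
\eqref{eq:stieltjes}. Letting $z\to-\infty$ shows, by monotone convergence, that $\gamma\nu$ has mass
$\gamma+\eta$.

Finally, \eqref{eq:algebra} and $\sigma'/(1+\sigma)=1/(1+\zeta)-b$ give the partial fraction expansion
\[
  \Big(\frac2u-\gamma\Big)\frac{\sigma'}{1+\sigma}=\gamma b+\frac\eta{\zeta-r}-\frac{(\gamma+3\eta)r}{1-r\zeta}.
\]
Thus the two sides of \eqref{eq:log} have the same derivative. Both vanish at $r$.
\end{proof}

\subsection{The ceiling, by a contour integral}

\begin{proof}[Proof of Proposition~\ref{prop:ceiling}]
\emph{Choosing the polynomials.}
For $\zeta\in\TT$, put $\mathcal E=\int\log|1-\theta\sigma|\,d\nu$. The ratio $I(Y)/(1+Y)^2$ extends to a
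continuous positive function on the compact set $\TT\times[0,\infty]$. Also, $|1-\theta\sigma|$ is bounded away
from zero for $\zeta\in\TT$ and $0\le\theta\le\theta_*$. Fix $\delta'>0$. By uniform continuity, if the empirical
measure of the pairs $(\vartheta_l,\vartheta_l')$ is close enough to $\nu_0\otimes\nu_1$, then
\[
  \frac1L\sum_l\left|\frac{g_l(sY)}{g_l(\sigma)}\right|\le e^{\delta'}I(Y),\qquad
  \frac1L\sum_l\log|g_l(\sigma)|\le\mathcal E+\delta'
\]
for all $\zeta\in\TT$ and $Y\ge0$. Fix such a choice with $L$ odd.

Normalize $\|x\|_1=2t$ and put $Y_i=x_i^2$. The product $\prod_{i\in S}|g_{\ell(i)}(\sigma)|$ has the same value
for every balanced labeling, and this value is at most $e^{j(\mathcal E+\delta')}$. A uniformly random labeling
is balanced with probability at least $(j+1)^{-L}$. Applying the triangle inequality and then dropping the balance
condition, we get
\begin{equation}\label{eq:labels}
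  |V_S(s)|\le(j+1)^Le^{j(\mathcal E+2\delta')}\prod_{i\in S}I(Y_i).
\end{equation}

\emph{Summing over $S$.}
The curve $s(\zeta)$, $\zeta\in\TT$, winds once around $0$, because $\sigma$ is injective on the closed disc,
$\sigma(r)=0$, and $u>0$ on $\TT$. Cauchy's formula and the Cauchy--Schwarz inequality give an absolute constant
$K$ with
\[
  R_S(x)^2\le K\int_\TT|s|^{-2n}\,|V_S(s)|^2\prod_{i\notin S}|1+sY_i|^2\,|d\zeta| .
\]
For each $\zeta$, Lemma~\ref{lem:scalar} gives
\[
  \sum_{|S|=j}\ \prod_{i\in S}\Lambda Y_iI(Y_i)^2\prod_{i\notin S}|1+sY_i|^2
  \le\prod_{i=1}^d\Big(|1+sY_i|^2+\Lambda Y_iI(Y_i)^2\Big)\le e^{\|x\|_1}=e^{2t}.
\]
Combine these two bounds with \eqref{eq:labels} and with
$j!\,n!^2=(t/e)^t(\gamma^\gamma\eta^{2\eta})^te^{o(t)}$. Uniformly in $d$ and $x$,
\begin{equation}\label{eq:exponent}
  F(x)\le e^{4\delta't+o(t)}\,(et)^t\,\max_{\TT}
  \left[\Big(\frac\gamma\Lambda\Big)^\gamma\Big(\frac\eta{|s|}\Big)^{2\eta}e^{2\gamma\mathcal E}\right]^t .
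\end{equation}

\emph{The bracket is constant.}
By \eqref{eq:log} and \eqref{eq:circle},
\[
  e^{2\gamma\mathcal E}=(re^u)^\gamma\left(\frac{c(1-r^2)^2}u\right)^{\gamma+3\eta}
  \left(\frac{c|\sigma|^2}{\sigma'(r)^2u}\right)^\eta .
\]
Substitute $\gamma/\Lambda=2ue^{-u}$, $|s|=|\sigma|/u^2$, and the value of $\eta/\sigma'(r)$ from
\eqref{eq:algebra}. The bracket in \eqref{eq:exponent} becomes
$(2b(1-r^2)^2)^{\gamma+2\eta}=4\ks^2/e$. Hence
$F(x)\le e^{4\delta't+o(t)}(\ks^2/t)^t(2t)^{2t}$, and it remains to take $\delta'$ small.
\end{proof}

\subsection{The floor, by a ratio recursion}\label{sec:floor}

\begin{proof}[Proof of Proposition~\ref{prop:floor}]
\emph{An estimate for signed vectors.}
Let $v$ be a real vector with all entries at least $-\mu$. Suppose that its entries in $[0,\mu]$ sum to at least
$A'>0$, that its negative entries sum to at least $-B$, and that $B+k\mu\le\delta A'$. We claim that
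\begin{equation}\label{eq:signed}
  k!\,e_k(v)\ge((1-4\delta)A')^k .
\end{equation}
We show by induction on $1\le l\le k$ that
\[
  l\,e_l(v')\ge(1-4\delta)A'\,e_{l-1}(v')>0
\]
whenever $v'$ is obtained from $v$ by deleting at most $k-l$ entries. For $l=1$, this follows from
$e_1(v')\ge A'-k\mu-B$. For $l\ge2$, let $\rho_i=e_{l-2}(v'\setminus i)/e_{l-1}(v'\setminus i)$. By induction,
$0<\rho_i\le2k/A'$, so $\mu\rho_i\le2\delta$. Hence $e_{l-1}(v')=(1+v'_i\rho_i)\,e_{l-1}(v'\setminus i)>0$. The
identity $l\,e_l(v')=\sum_iv_i'\,e_{l-1}(v'\setminus i)$ now gives
\[
  \frac{l\,e_l(v')}{e_{l-1}(v')}=\sum_i\frac{v_i'}{1+v_i'\rho_i}
  \ge\frac{A'-k\mu}{1+2\delta}-\frac B{1-2\delta}\ge(1-4\delta)A' .
\]
This completes the induction and proves \eqref{eq:signed}.

\emph{Application.}
Let $S\subseteq J$ have size $j$. Then $R_S(x)$ is an average of numbers $e_n(v)$, where $v$ lists $x_i^2$ for
$i\notin S$, and both $-\vartheta_{\ell(i)}x_i^2$ and $-\vartheta'_{\ell(i)}x_i^2$ for $i\in S$. Take
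$\mu=3\delta A/(10t)$, $B=2j\mu$, and $A'=(1-\delta/10)A$. Since $B+n\mu\le2t\mu\le\delta A'$,
\eqref{eq:signed} gives $n!\,R_S(x)\ge((1-5\delta)A)^n$. Applied to $(x_i^2)_{i\in J}$ with $k=j$ and $B=0$, it
also gives
\[
  j!\sum_{S\subseteq J,\ |S|=j}(x^S)^2\ge((1-5\delta)A)^j .
\]
The terms of $F$ with $S\not\subseteq J$ are nonnegative, and $j+2n=t$.
\end{proof}

\section{Discussion}\label{sec:discussion}

\paragraph{What the proof shows.}
The lower bound averages a form over vectors with equal nonzero coordinates. The construction shows that this
loses nothing to first order when $1\ll t\ll d$. It also shows that high powers of individual variables are not
needed on spread-out vectors, since $F$ has degree at most $10$ in each variable.

\paragraph{What remains open.}
If $t$ or $d/t$ stays bounded, Theorem~\ref{thm:main} shows that the normalized distortion stays above $\ks$ by
a positive amount. We do not determine its limit in either case, nor whether the two cones agree there. We also
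give no rate of convergence in part~(ii).

\appendix
\section{Deferred proofs}

\subsection{Assembly of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (i) was proved in Section~\ref{sec:lower}.

\emph{Part (iii).}
Divide the $d$ signs into $t$ nonempty groups whose sizes $d_i$ differ by at most one, and let $Z_i$ be the group
sums. By symmetry and AM--GM,
\[
  \E\Big(\sum_iZ_i\Big)^{2t}\ge2^{-t}\,\E\Big(\sum_i|Z_i|\Big)^{2t}\ge2^{-t}t^{2t}\prod_id_i
  \ge\Big(\frac{4dt}9\Big)^t .
\]
The last step uses Kantorovich's inequality: for numbers within a factor two of each other, the harmonic mean,
and hence the geometric mean, is at least $8/9$ of the arithmetic mean. Fact~\ref{fact:sign} now gives
\begin{equation}\label{eq:signfloor}
  \tfrac23\sqrt{t/d}\;\|x\|_1\le f(x)^{1/(2t)}\le\|x\|_1\qquad(x\in\R^d,\ t\le d).
\end{equation}

\emph{Part (ii).}
Fix $0<\delta\le1/8$ and take $F$ from Proposition~\ref{prop:ceiling}. Let $t\ge t_0(\delta)$ and
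$d\ge14\delta^{-7}t$. The SoS form
\[
  p=f+\Big(\frac t{(1+\delta)\ks^2}\Big)^tF
\]
is at most $2$ on the $\ell_1$-sphere. Given $x$ on that sphere, let $J=\{i:|x_i|\le\delta^{-3}/d\}$. Its
complement has at most $\lfloor\delta^3d\rfloor$ elements.

Suppose first that $\sum_{i\notin J}|x_i|\ge\delta$. By Jensen's inequality, deleting the coordinates in $J$ does
not increase $f$. Applying \eqref{eq:signfloor} in dimension $\lfloor\delta^3d\rfloor\ge t$ gives
\[
  f(x)^{1/(2t)}\ge\tfrac23\delta^{-1/2}\sqrt{t/d}\ge\ks^{-1}\sqrt{t/d}.
\]
Otherwise $A=\sum_{i\in J}x_i^2\ge(1-\delta)^2/d$, and $x_i^2\le\delta^{-6}d^{-2}\le\delta A/(10t)$ on $J$, so
Proposition~\ref{prop:floor} applies. In both cases,
\[
  p(x)\ge\left(\frac{(1-5\delta)(1-\delta)^2}{1+\delta}\cdot\frac t{\ks^2d}\right)^t .
\]
Since $2^{1/(2t)}\to1$ and $\delta$ is arbitrary, (ii) follows.

\emph{The equivalence.}
Sufficiency follows from (i) and (ii). If $d<2t$, the normalized distortion exceeds $1/\sqrt2>\ks$. If $d\ge2t$
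and one of $t$, $d/t$ is bounded along a subsequence, \eqref{eq:strict} keeps it away from $\ks$ there.
\end{proof}

\subsection{The one-coordinate inequality}

The proof bounds $I$ by the Cauchy--Schwarz inequality with three different weights. All the resulting integrals
are explicit, and the claim reduces to finitely many inequalities in one variable.

\begin{proof}[Proof of Lemma~\ref{lem:scalar}]
We may assume $Y>0$. Write
\[
  X=\sqrt Y,\qquad v=\frac Y{u^2}-1,\qquad a=\frac{\theta\sigma}{1-\theta\sigma},\qquad
  s_1=2\re s,\qquad s_2=|s|^2 .
\]
Then $I_k=\int|1-av|\,d\nu_k$, and the claim is
\begin{equation}\label{eq:goal}
  s_1+s_2Y+\Lambda I^2\le H(Y):=\frac{e^X-1}Y=\sum_{k\ge1}\frac{Y^{k/2-1}}{k!}.
\end{equation}

\emph{Step 1: moments.}
For nonreal $\sigma$, we have $|a|^2=\im(\bar\sigma a)/\im\sigma$ and
$\theta|1-\theta\sigma|^{-2}=\im a/\im\sigma$. So \eqref{eq:stieltjes} and \eqref{eq:circle} give
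\begin{equation}\label{eq:moments}
  \alpha\!\int\! a\,d\nu=\frac{(1-\alpha)\sigma}{1+\sigma}-\frac{\eta u}2,\quad
  \alpha\!\int\!|a|^2d\nu=\frac{\eta u}2-e^{-u}|\sigma|^2,\quad
  \alpha\!\int\!\frac{\theta\,d\nu}{|1-\theta\sigma|^2}=e^{-u}.
\end{equation}
These hold on all of $\TT$ by continuity. In particular $\int|a|^2d\nu\le m_0$, and
\begin{align*}
  \beta&:=\frac\Lambda{u^4}\int|a|^2d\nu=\frac{\eta ue^u/2-|\sigma|^2}{u^6},\\
  \lambda&:=\Lambda\Big(1+\int(|1+a|^2-1)\,d\nu\Big)=\frac{e^u-1}{u^2}-\frac{\eta e^u}{2u}.
\end{align*}
Expanding \eqref{eq:log} to second order at $r$, and evaluating \eqref{eq:stieltjes} at $\zeta=-1$, gives
\begin{equation}\label{eq:plain}
  \int\theta\,d\nu=0.21860\pm0.00002,\qquad\int\theta^2d\nu=0.18848\pm0.00002,\qquad
  \int\frac{\theta\,d\nu}{1+\theta}=m_0 .
\end{equation}

\emph{Step 2: the contour.}
Let $\chi=\re\zeta$, so that $u\approx1.898378-0.612786\chi$. The Taylor coefficients of $\sigma$ at $0$ are,
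to six decimals,
\[
  -0.097537,\ \ 0.625955,\ \ {-0.234148},\ \ 0.038033,\ \ {-0.003995},\ \ 0.000311,\ \ {-0.000019},
\]
and the remaining ones have absolute sum below $2\cdot10^{-6}$. Together with the exponential series for $e^u$,
this gives the following expansions, each with error below $6\cdot10^{-4}$ on $[-1,1]$:
\begin{align*}
  \re\sigma&\approx0.1326+0.5119\chi-0.4363\chi^2+0.1521\chi^3-0.0320\chi^4,\\
  |\sigma|^2&\approx0.3636-0.3956\chi+0.1809\chi^2-0.0503\chi^3+0.0094\chi^4,\\
  u^6\beta&\approx0.2812-0.2072\chi+0.0676\chi^2-0.0152\chi^3+0.0026\chi^4 .
\end{align*}
In particular $|\sigma|\le1.001$. We divide the circle into three arcs.
\begin{center}
\begin{tabular}{cccc}
\toprule
arc & $\chi$ & $u$ lies in & upper bound $K$ for $u^3\beta$\\
\midrule
I & $[1/2,1]$ & $[1.285,1.592]$ & $0.0620$\\
II & $[0,1/2]$ & $[1.591,1.899]$ & $0.0485$\\
III & $[-1,0]$ & $[1.898,2.512]$ & $0.0415$\\
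\bottomrule
\end{tabular}
\end{center}
The last column holds because $Ku^3$ minus the third quartic decreases in $\chi$ on each interval and exceeds
$0.002$ at its right endpoint. We also have
\begin{equation}\label{eq:sbounds}
  s_1\ge0.07+0.32\chi,\qquad s_2\le0.0285+0.0045\chi+0.007\chi^2\qquad(0\le\chi\le1).
\end{equation}
To check these, multiply by $u^2$ and $u^4$ respectively and insert the quartics. The differences are polynomials
of degrees $4$ and $6$. Their coefficients in the Bernstein bases of $[0,1]$ exceed $0.003$ and $0.001$
respectively, which covers the errors.

\emph{Step 3: the factor $I_0$, and large $X$.}
At $\zeta=-40$ we have $u<14.17$ and $\sigma<-7\cdot10^6$, and \eqref{eq:stieltjes} gives
\[
  0.177<1+\Big(\frac2{\gamma u}-1\Big)\frac\sigma{1+\sigma}=\int\frac{d\nu}{1-\theta\sigma}
  \le m_0+\frac1{1+7\cdot10^6\,\theta_0}.
\]
Hence $\theta_0<3\cdot10^{-6}$. For $\zeta\in\TT$ it follows that $|a|\le3.1\cdot10^{-6}$ on the support of
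$\nu_0$, and that $\int|a|\,d\nu_0<4\cdot10^{-7}$. Also $\int|a|\,d\nu_1\le\sqrt{m_0}<0.36$, $\Lambda<2$, and
$\Lambda/u^4<0.42$.

For $X\ge15$ we have $0<v<0.61Y$, so the left side of the lemma is at most
\[
  (1+Y)^2+2Y(1+0.22Y)^2(1+10^{-6}Y)^2 .
\]
At $X=15$ this is below $1.3\cdot10^6<e^{15}$. It is a polynomial of degree $10$ in $X$ with nonnegative
coefficients, so its ratio to $e^X$ decreases from there on.

Assume from now on that $X\le15$, so $|v|\le137$. Put $\Delta_k=\int(|1-av|^2-1)\,d\nu_k$. Then
$I_k^2\le1+\Delta_k$, $|\Delta_0|\le8\cdot10^{-7}|v|$, and $|\Delta_1|\le19|v|$. Consequently
\begin{equation}\label{eq:light}
  I_0^2\le1.00011,\qquad \Lambda I^2\le\Lambda(1+\Delta_0+\Delta_1)+10^{-5}(Y-u^2)^2 .
\end{equation}

\emph{Step 4: around the point of equality.}
We prove \eqref{eq:goal} for $X\le2.5$ on arc I, for $X\le3$ on arc II, and for all $X\le15$ on arc III. Note that
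$\Delta_0+\Delta_1=-2v\re\int a\,d\nu+v^2\int|a|^2d\nu$. With $y=Y/u^2$, consider
\[
  |1+\sigma y|^2+\alpha e^uy\,(1+\Delta_0+\Delta_1).
\]
By \eqref{eq:circle} and \eqref{eq:moments}, at $y=1$ it has value $e^u$ and derivative
$(\alpha+\eta u)e^u=ue^u/2$. These agree with those of $e^{u\sqrt y}$. Hence the quadratic
$s_1+s_2Y+\Lambda(1+\Delta_0+\Delta_1)$ is tangent to $H$ at $Y=u^2$, and its leading coefficient is $\beta$.
Let $D=H[u^2,u^2,Y]$ be the second divided difference. By \eqref{eq:light}, we need $D\ge\beta+10^{-5}$, and for
this it suffices that
\begin{equation}\label{eq:Dgoal}
  u^3D\ge K+0.0005 .
\end{equation}
Put $T=X+u$. Taking divided differences termwise in \eqref{eq:goal} gives
\[
  D=\frac B{T^2}+\frac1{720}+\sum_{k\ge7}D_k,\qquad
  B=\frac1{u^2X}+\frac{6-u^2}{12u^3}+\frac{2X+u}{240},
\]
where the contribution $D_k$ of the $k$-th term is nonnegative.

On arcs I and II, $B/T^2$ decreases in $X$. At $X=2.5$, the polynomial $u^3B-0.06\,T^2$ decreases in $u$ on arc I
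and exceeds $0.03$ at $u=1.592$. At $X=3$, the polynomial $u^3B-0.0435\,T^2$ decreases in $u$ on arc II and
exceeds $0.01$ at $u=1.899$. Adding $u^3/720$ gives $u^3D\ge0.0629$ and $u^3D\ge0.049$ respectively, which is
\eqref{eq:Dgoal}.

On arc III we use the Hermite--Genocchi formula $\varphi[u^2,u^2,Y]=\frac12\E\varphi''(Z)$. Here
$Z=(1-\tau)u^2+\tau Y$, and $\tau\in[0,1]$ is random with mean $1/3$. Thus $\E\sqrt Z\ge(T+u)/3$ and
$\E Z\ge2T^2/9$. Using Jensen's inequality for $k=9,10$, we get
\begin{align*}
  \frac1{720}+\sum_{k=7}^{10}D_k
  &\ge\frac1{720}+\frac{T+1.89}{8064}+\frac{T^2}{60480}+1.26\cdot10^{-6}\,T^3+8.1\cdot10^{-8}\,T^4\\
  &\ge0.00065\,(T-1).
\end{align*}
The last step follows from the tangent line of this convex polynomial at $T=7$. By AM--GM,
\[
  B\ge\frac{0.0992}u+\frac1{2u^3}+\frac u{240},\qquad
  D\ge3\Big(\frac{0.00065^2\,B}4\Big)^{1/3}-0.00065 .
\]
The bound for $B$ decreases in $u$ on arc III. For $u\le2$ we obtain $B\ge0.12$ and $D\ge0.0063$. For
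$2\le u\le2.512$ we obtain $B\ge0.08$ and $D\ge0.0054$. In both cases $u^3D\ge0.043$, so \eqref{eq:Dgoal} holds.

\emph{Step 5: the remaining ranges on arcs I and II.}
For a positive weight $w(\theta)$, the Cauchy--Schwarz inequality gives
\[
  \Lambda I^2\le C_w\int\frac{1-\theta s_1Y+\theta^2s_2Y^2}{w}\,d\nu_1,\qquad
  C_w=I_0^2\,\Lambda\int\frac{w\,d\nu_1}{|1-\theta\sigma|^2}.
\]
We use $w=1$ and $w=1+\theta$. Since $s_1\ge0$ on these arcs, \eqref{eq:plain} and $\theta_0<3\cdot10^{-6}$ bound
the first integral by
\[
  1-0.2185\,s_1Y+0.1886\,s_2Y^2\qquad\text{and}\qquad0.8723-0.1277\,s_1Y+0.0909\,s_2Y^2
\]
respectively. Because $1+a=1/(1-\theta\sigma)$, Steps 1 and 3 give
\[
  C_1\le1.00011\,(\lambda+2\cdot10^{-6}),\qquad C_{1+\theta}\le1.00011\,(\lambda+u^{-2}+2\cdot10^{-6}).
\]
Here $\lambda$ is convex in $u$, since $\lambda''\ge2u^{-3}-\eta>0$. At $\chi=1,\frac12,0$, its values are
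approximately $1.44014$, $1.38708$, $1.39579$, and those of $\lambda+u^{-2}$ are $2.04519$, $1.78164$, $1.67327$.
This gives the bounds for $C_w$ in the table below.

In the listed ranges of $X$, the resulting upper bound for $s_1+s_2Y+\Lambda I^2$ decreases in $s_1$ and increases
in $s_2$. After inserting \eqref{eq:sbounds} it is convex in $\chi$, so it is largest at an endpoint of the arc.
It is therefore at most the larger of the two listed quadratics.
\begin{center}\small
\begin{tabular}{ccccl}
\toprule
arc & $X$ & $w$ & $C_w\le$ & endpoint bounds $q(Y)$\\
\midrule
I & $[2.5,4]$ & $1$ & $1.441$ & $1.831-0.0827\,Y+0.01088\,Y^2$\\
  & & & & $1.671-0.0399\,Y+0.00884\,Y^2$\\
I & $[4,15]$ & $1+\theta$ & $2.046$ & $2.175-0.0618\,Y+0.00744\,Y^2$\\
  & & & & $2.015-0.0275\,Y+0.00605\,Y^2$\\
II & $[3,15]$ & $1+\theta$ & $1.782$ & $1.785-0.0198\,Y+0.00527\,Y^2$\\
  & & & & $1.625+0.0126\,Y+0.00462\,Y^2$\\
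\bottomrule
\end{tabular}
\end{center}
It remains to check that $e^X-1-X^2q(X^2)\ge0$ in each row. In the last four rows, every Taylor coefficient of
this function at the left endpoint is positive. In the first two rows, put $h=X-2.5$. The Taylor coefficients of
order at least $6$ are positive, and the function is bounded below by
\begin{gather*}
  0.31+1.82h+0.98h^2-0.55h^3-0.43h^4-0.07h^5,\\
  0.13+1.14h+0.73h^2-0.34h^3-0.29h^4-0.04h^5
\end{gather*}
respectively. Each of these has one sign change in its coefficients and is positive at $h=0$ and $h=1.5$. By
Descartes' rule it is positive on $[0,1.5]$. This proves \eqref{eq:goal} in all cases.
\end{proof}

\end{document}
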